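\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\PGU}{\mathrm{PGU}}

\title[Automorphism groups of quotients of the Hermitian curve]{Automorphism groups of the quotients of the Hermitian curve by groups of order up to $(1-\varepsilon)q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HH$ be the Hermitian curve over $\F_{q^2}$. For every $\varepsilon>0$ and all large $q$, we determine the full automorphism group of $\HH/G$ whenever $|G|\le(1-\varepsilon)q$. It is inherited from $\HH$, apart from two explicit families in which it is twice as large. The range is asymptotically optimal. We also prove, for every $q$, that a separable cover $\HH\to X$ of degree less than $\lfloor q/2\rfloor$ is Galois and that, with one exception over $\F_{64}$, the curve $X$ determines its Galois group up to conjugacy.
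\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A curve $X$ of genus $g$ over $\F_{q^2}$ is maximal if its number $N(X)$ of rational points equals $q^2+1+2qg$. The main example is the Hermitian curve $\HH:u^q+u=v^{q+1}$, and every subgroup $G$ of its automorphism group $\PGU(3,q)$ gives another one, $\HH/G$. If $N(G)$ is the normalizer of $G$, then $N(G)/G$ acts on $\HH/G$. We call these automorphisms \emph{inherited}. \textit{For which $G$ are there no others?}

Beelen, Montanucci and Vicino studied the quotients with the third largest genus, for which $|G|=3$ \cite{BMV,BMV2,BMV3}. For $q=3^t\ge9$ they computed all Weierstrass semigroups of this curve and deduced that its automorphisms are inherited \cite{BMV3}. Other families have been treated individually, see for example \cite{N}. The best general result we know is due to Ma and Wang \cite[Theorem B]{MW}: a separable cover $\HH\to X$ of degree at most $q/3$ is Galois, and every other separable cover $\HH\to X$ differs from it by an automorphism of $\HH$. In particular $\aut(\HH/G)=N(G)/G$ for $|G|\le q/3$.

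In this paper we extend the automorphism theorem of \cite{BMV3} to almost three times this range. For odd $q$, let
\[G_\pm=\{(x,y)\mapsto(cx,c^{-1}y)\mid c^{(q\pm1)/2}=1\},\]
where $G_+$ acts on the model $x^{q+1}+y^{q+1}=1$ of $\HH$ and $G_-$ on the model $x^qy+xy^q=1$. We prove the following.
\begin{enumerate}
\item Let $\varepsilon>0$, $q\ge q_0(\varepsilon)$ and $|G|\le(1-\varepsilon)q$. Then $\aut(\HH/G)=N(G)/G$, unless $q\equiv3\pmod4$ and $G$ is conjugate to $G_+$ or $G_-$, in which case the index is two (Theorem \ref{main}). This covers all quotients of genus at least $(\frac12+\varepsilon)q$ for large $q$.
\item For every $q\ge4$, a separable cover $\HH\to X$ over $\F_{q^2}$ of degree less than $\lfloor q/2\rfloor$ is Galois (Theorem \ref{galois}). Unless $q=8$ and $g(X)=10$, it is the only Galois cover $\HH\to X$ up to automorphisms of $\HH$ (Theorem \ref{unique}). The degree condition holds for all separable covers if $g(X)>q$.
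\end{enumerate}

For every $q\ge 4$ there is a group of order $q-1$ whose quotient has non-inherited automorphisms, and the uniqueness in (2) fails in degree $\lfloor q/2\rfloor$. We do not settle the orders between $(1-\varepsilon)q$ and $q-2$, nor make $q_0$ explicit. We also do not claim that the bound in (2) is optimal for the Galois property alone.

In the second section we extend covers to the plane, give a lifting criterion and describe the exceptional curves. The third section contains the proof of (2), and the last section that of (1).

\section{Preliminary results}

Throughout, $q\ge4$, and points and automorphisms are taken over $\K=\overline\F_q$. We write $\Phi$ for the $q^2$-Frobenius map and $a^+=\max(a,0)$. The curve $\HH\subset\PP^2$ is given by $\langle z,z\rangle=0$, where $\langle z,w\rangle=z_0w_2^q+z_2w_0^q-z_1w_1^q$. Its tangent $\ell_P$ at $P$ has equation $\langle z,P\rangle=0$ and cuts out $qP+\Phi(P)$. For standard facts we refer to \cite{HKT}.

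Isomorphisms between maximal curves of genus at least two are defined over $\F_{q^2}$, because Frobenius acts as $-q$ on the Jacobians, see \cite[Lemma 2.2]{MW}.

\subsection{Extending a cover to the plane}

Let $f:\HH\to X$ be a separable cover over $\F_{q^2}$ of degree $d$, with $2\le d\le q$, and let $g=g(X)$. As $X$ is maximal,
\begin{equation}\label{count}
N(X)=(q+1)^2+q(2g-2)\ge(q^3+1)/d.
\end{equation}
In particular $g\ge2$ if $d\le q-2$.

The divisors $D_Q=qQ+\Phi(Q)$, for $Q\in X$, are push-forwards of line sections, so they lie in one class $D$. The space $W=H^0(X,D)$ defines an embedding $\varphi:X\to\PP^r$ \cite[Theorem 2.5]{KT}. Let $\Pi_Q$ be the hyperplane cutting out $D_Q$.

The divisor $f^*D_Q$ is cut out by the $d$ tangents at the points of $f^*Q$. Since $d\le q$, we can therefore identify $W$ with a space of ternary forms of degree $d$. These have no common zero, as a point lies on only finitely many tangents. Hence $\varphi\circ f$ extends to a finite morphism
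\[F=(F^{(0)}:\dots:F^{(r)}):\PP^2\to\PP^r.\]
We put $\Gamma_P=F(\ell_P)\subset\Pi_{f(P)}$.

\begin{lemma}\label{form}
There is a matrix $(c_{il})$, depending up to a scalar only on $X$ and $\varphi$, such that $B(z,w)=\sum c_{il}F^{(i)}(z)F^{(l)}(w)^q$ is divisible by $\langle z,w\rangle$, and $B(\cdot,P)$ is the product of the tangents at $f^*f(P)$ for all $P\in\HH$.

For general $P$, the map $F$ is unramified at $P$, the map $\ell_P\to\Gamma_P$ is birational, and $P$ is the only point of $\ell_P$ above $F(P)$. Moreover $\Gamma_P$ contains the scheme $\varphi(D_{f(P)})$ of length $q+1$.
\end{lemma}

\begin{proof}
The norm to $X$ of a linear form $\xi$ is an element $\beta(z,\xi)=\sum N_i(\xi)F^{(i)}(z)$ of $W$, where the $N_i$ are forms of degree $d$. It has $q+1>d$ zeros on the line $\xi=0$, so $\beta=\xi(z)\beta_1(z,\xi)$. Put $B(z,w)=\beta(z,\langle\cdot,w\rangle)$.

For fixed $z\in\HH$, the form $B(z,w)$ is proportional to
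\[\prod_{z'\in f^*f(z)}\langle z',w\rangle=\Big(\prod_{z'\in f^*f(z)}\langle w,\Phi^{-1}z'\rangle\Big)^q,\]
the $q$-th power of an element of $W$. Since $\varphi(X)$ spans $\PP^r$, the form $B$ has the stated shape. The matrix is determined up to a scalar by the morphism $Q\mapsto\Pi_Q$.

The derivatives $\partial\beta/\partial\xi_a$ at $\xi=\langle\cdot,P\rangle$ lie in $W$ and restrict to $z_a\beta_1$ on $\ell_P$. Here $\beta_1$ is the product of the other $d-1$ tangents. So a linear projection inverts $F|_{\ell_P}$ away from those tangents, which for general $P$ miss $P$ and $\Phi(P)$. Finally, $B(\cdot,P)\in W$ is a local equation of $\ell_P$ at $P$. The remaining claims follow.
\end{proof}

Our lifting criterion is the next lemma. Tangent lines and forms on $\PP^2\times\PP^2$ are also the tools used to compare covers in \cite[Section 7]{MW}.

\begin{lemma}\label{lift}
Let $f_1,f_2:\HH\to X$ be covers as above, with extensions $F_1,F_2$. Let $C$ be an irreducible component of $\{(P_1,P_2)\mid f_1(P_1)=f_2(P_2)\}$. If $F_1(\ell_{P_1})=F_2(\ell_{P_2})$ for infinitely many points of $C$, then $C$ is the graph of an automorphism of $\HH$.
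\end{lemma}

\begin{proof}
For almost all of these points, Lemma \ref{form} gives an isomorphism $\ell_{P_1}\to\ell_{P_2}$ taking $P_1$ to $P_2$. Infinitely many of the graphs lie in one component $\Sigma$ of $\{(z_1,z_2)\mid F_1(z_1)=F_2(z_2)\}$. Thus $\Sigma$ is a surface containing $C$, finite over both planes.

For $i=1,2$ let $T_i=\{(z,w)\in\Sigma^2\mid\langle z_i,w_i\rangle=0\}$. These threefolds are irreducible, because the preimage in $\Sigma$ of a general line is irreducible by Bertini's theorem. Both lie in the zero set of $B_1(z_1,w_1)$, which equals that of $B_2(z_2,w_2)$. Both contain the point $z=w=(P_1,P_2)$, for general $(P_1,P_2)\in C$. The zero set is smooth there, since the projections of $\Sigma$ are \'etale at $(P_1,P_2)$ and the curve $B_1(\cdot,P_1)=0$ is smooth at $P_1$. Hence $T_1=T_2$.

It follows that $z_1$ and $z_2$ determine each other on $\Sigma$. The projections are finite, separable and bijective, hence isomorphisms. So $\Sigma$ is the graph of a projectivity, which preserves $\HH$ because $C\subset\Sigma$.
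\end{proof}

\begin{lemma}\label{dim}
Let $f$ be Galois with group $G$, and let $\rho$ be the number of nontrivial elements of $G$ fixing a line pointwise. Put $n=r-1$. Then $F$ is $G$-invariant and
\[\dim W\ge(d+5+\rho)/2,\qquad\text{so that}\qquad d\le2n-1.\]
For general $P$, the curve $\Gamma_P=F(\PP^2)\cap\Pi_{f(P)}$ spans $\Pi_{f(P)}\cong\PP^n$, and $p_a(\Gamma_P)\ge d-n$.
\end{lemma}

\begin{proof}
Each element of $G$ multiplies all $F^{(i)}$ by one constant on $\HH$, hence on $\PP^2$. A form in $W$ vanishing on $\ell_P$ therefore vanishes on all its $d$ translates. This gives the description and the span of $\Gamma_P$.

The elements of $G$ with a given axis form a group $I$ whose centre, as a group of perspectivities, is the pole of the axis. In suitable coordinates its invariants are generated by $z_0$, $z_1$ and $\prod_{\sigma\in I}\sigma z_2$, whose Jacobian vanishes to order $|I|-1$ on the axis. So the ramification divisor of $\PP^2\to\PP^2/G$ has degree at least $\rho$.

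A resolution of $\PP^2/G$ is separably unirational, hence rational \cite{Z}. For general $P$, the image $E$ of $\ell_P$ avoids the singular points and satisfies $E^2=d$ and $K\cdot E\le-3-\rho$. Thus $p_a(E)\le(d-1-\rho)/2$, and Riemann--Roch gives $h^0(E)\ge d+2-p_a(E)$. The functions in $H^0(E)$ are $G$-invariant quotients of forms of degree $d$ by $B(\cdot,P)$, so they restrict injectively into $W$. Hence $n+2\ge d+2-p_a(E)$. Finally $p_a(\Gamma_P)\ge p_a(E)$, since $E\to\Gamma_P$ is birational.
\end{proof}

\subsection{Intersections of two curves}

We need Castelnuovo's bound for a union of two curves. To obtain it in every characteristic, we use the following form of Kneser's theorem, due to Mirandola and Z\'emor \cite{MZ}. If $V,V'$ are nonzero subspaces of the algebra of functions from a finite set to a field, then
\[\dim VV'\ge\dim V+\dim V'-\dim\{a\mid aVV'\subset VV'\}.\]

\begin{lemma}\label{cast}
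Let $\Gamma_1\ne\Gamma_2$ be integral curves, each spanning $\PP^n$, of degrees $d_1,d_2\le2n-1$. The length $I$ of their intersection satisfies
\[I+p_a(\Gamma_1)+p_a(\Gamma_2)-1\le\sum_{h\ge1}\big(d_1+d_2-1-h(n-1)\big)^+.\]
\end{lemma}

\begin{proof}
Let $Z=Z_1\sqcup Z_2$ be the geometric generic hyperplane section, and let $V_h$ be the space of functions on $Z$ given by forms of degree $h$. The left-hand side is $p_a(\Gamma_1\cup\Gamma_2)$, which is at most $\sum_{h\ge1}(|Z|-\dim V_h)$. Also $\dim V_1=n$. It suffices to show that $\dim V_h\ge\dim V_{h-1}+n-1$ whenever $h\ge2$ and $\dim V_h<|Z|$.

The stabilizer of $V_h$ is spanned by the indicator functions of the blocks of the finest partition of $Z$ along which $V_h$ splits. The monodromy group preserves this partition. It is doubly transitive on each $Z_i$, because the variety of hyperplanes with two marked points of $\Gamma_i$ is irreducible.

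Apply this first to $Z_i$ alone. The blocks in degree two are singletons or all of $Z_i$. In both cases $Z_i$ imposes independent conditions on quadrics, by Kneser's inequality and $d_i\le2n-1$.

Now let $\dim V_h<|Z|$. Any three points impose independent conditions, so some block has at least four points. It contains two points of some $Z_i$, hence all of $Z_i$, and is therefore invariant. It cannot equal the independent set $Z_i$, so it is $Z$. Kneser's inequality gives the claim.
\end{proof}

\subsection{Some special quotients}\label{ex}

Let $q$ be odd, $l=(q+1)/2$ and $z=xy$. Using the functions $x^l\pm y^l$, respectively $z(x^{l-1}\pm y^{l-1})$, we find
\begin{align*}
\HH/G_+&:\quad s_1^2=1+2z^l,\quad s_2^2=1-2z^l,\\
\HH/G_-&:\quad s_1^2=z(1+2z^l),\quad s_2^2=z(1-2z^l).
\end{align*}
Consider the map $z\mapsto c/z$ with $4c^l=1$. If $l$ is odd, it lifts to an isomorphism $\HH/G_+\cong\HH/G_-$, although $|G_+|\ne|G_-|$. If $l$ is even, it lifts to an automorphism of each curve. This automorphism is not inherited, because the branch locus of $\HH\to\HH/G_\pm$ is nonempty and lies over $z=\infty$ for $G_+$ and over $z=0$ for $G_-$. The cases $q=5$ and $(q,G)=(7,G_-)$ appear in \cite[Example 7.9]{MW} and \cite{BMV2}.

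For any $q$, the maps $(x,y)\mapsto(cx,c^{-1}y)$ with $c^{q-1}=1$ act on $x^qy+xy^q=1$. The quotient is $w(1-w)=z^{q+1}$, where $w=x^qy$, and the totally ramified points lie over $z=0$. For odd $q$ they are moved by a lift of $z\mapsto c/z$, where $16c^{q+1}=1$. For even $q$ the same curve is a quotient of $u^q+u=v^{q+1}$ by a group of order $q/2$, with $w=u+u^2+\dots+u^{q/2}$ and $z=v$. These points are then moved by a lift of $z\mapsto z+1$.

These examples prove the two sharpness claims of the introduction.

\section{Covers of degree less than $\lfloor q/2\rfloor$}

In this section $q\ge4$ is arbitrary. We first compare two Galois covers, and then show that there are no other covers in this range.

\subsection{Uniqueness of Galois covers}

\begin{theorem}\label{unique}
Let $f_1,f_2:\HH\to X$ be Galois covers of degrees $d_1\le d_2$. Assume that $d_1<\lfloor q/2\rfloor$ or that $d_1=d_2=q/2$. Then $f_1=f_2\circ\sigma$ for some $\sigma\in\PGU(3,q)$, unless $q=8$ and $g(X)=10$.
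\end{theorem}

\begin{proof}
We may assume $d_1\ge2$. In the first case $2d_1\le q-2$, so \eqref{count} gives $2g-2>q+1$, and the Hurwitz formula gives $d_2<q-2$. Thus Section 2 applies to both covers.

Suppose that there is no such $\sigma$. By Lemmas \ref{form} and \ref{lift}, a general $\Pi_Q$ contains distinct curves $\Gamma_i=F_i(\ell_{P_i})$ meeting in length at least $q+1$. Lemmas \ref{dim} and \ref{cast} give $n\le d_i\le2n-1$ and
\[q+1\le n+1+\sum_{h\ge2}\big(d_1+d_2-1-h(n-1)\big)^+.\]
If $d_1=d_2=q/2$, then $d_2$ is even, so $d_2\le2n-2$. The right-hand side is then at most $n+1+(d_1-1)+(d_1-n)=q$, a contradiction.

In general the right-hand side is at most $2d_1+2+(d_1-2n+2)^+$. This forces $d_1=d_2=2n-1=(q-2)/2$. Now $d_1$ is odd and divides $q^3(q^3+1)(q^2-1)\equiv216\pmod{d_1}$. So $q\in\{8,20,56\}$, which means $q=8$ and $n=2$. The smooth curve $\varphi(X)\subset\PP^3$ of degree nine is then the intersection of the two cubic surfaces $F_i(\PP^2)$, and it has genus ten.
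\end{proof}

The exception does occur. For $q=8$ and $\omega\in\F_4\setminus\F_2$, the quotient of the Fermat model by $\mathrm{diag}(1,\omega,\omega^2)$ is the Giulietti--Korchm\'aros curve $a^3+b^3+c^3=0$, $s^3=abc$ of \cite{GK}. The substitution $(a,b,c)\mapsto(a+b+c,\,a+\omega b+\omega^2c,\,a+\omega^2b+\omega c)$ preserves it. It does not permute the planes $a=0$, $b=0$, $c=0$, so it is not inherited.

\subsection{Arbitrary separable covers}

Let $f:\HH\to X$ be a separable cover over $\F_{q^2}$ of degree $d$, with $3\le d\le(q-2)/2$. Put $\lambda=(q+1)/d$, and let $d\delta$ be the degree of the different. Then $2g-2=(q-2)\lambda-\delta$, and \eqref{count} gives
\begin{equation}\label{basic}
N(X)=\big((q+1)d+q(q-2)\big)\lambda-q\delta,\qquad0\le\delta<q,\qquad\lambda>2+6/q.
\end{equation}

We use the Wronskians of St\"ohr and Voloch \cite{SV}. The function $\tau=1/(v^{q^2}-v)$ has simple poles at the affine rational points of $\HH$. At every other affine point $P$, the function $\tau-\tau(P)$ is a local parameter. The automorphism $(u,v)\mapsto(1/u,v/u)$ takes $\tau$ to
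\begin{equation}\label{inf}
\tau^*=-u^{q(2q-1)}\tau+(u^{q-1}v)^q,
\end{equation}
which has a simple pole at the point at infinity $P_\infty$.

Let $M$ be the Galois closure of $f$ over $\K$, with its maps $\pi_1,\dots,\pi_d:M\to\HH$, and put $\tau_i=\tau\circ\pi_i$. For a function $h$ of finite support on $M$, let $\int h$ be the sum over $Q\in X$ of the mean of $h$ on the fibre of $Q$. For $R\in M$, let $e_i(R)$ be the ramification index of $f$ at $\pi_i(R)$. Put $\mu_i(R)=1/e_i(R)$ if $\pi_i(R)$ is rational, and $\mu_i(R)=0$ otherwise. Let $b_i$ be the indicator function of $e_i>1$. Then
\[\textstyle\int\mu_i=(q^2-q+1)\lambda,\qquad\int b_i\le2\delta.\]

Let $J$ be a set of $s$ indices, and let $C_J$ be the curve whose function field is the compositum of the $\pi_i^*\K(\HH)$, $i\in J$. Suppose that the system $\langle1,\tau_i\mid i\in J\rangle$ has orders $\epsilon_0<\dots<\epsilon_s<q$. At $R\in M$, replace $\tau_i$ by $\tau^*\circ\pi_i$ whenever $\pi_i(R)=P_\infty$. This does not affect orders below $q$. Take the Wronskian with respect to a local parameter of $C_J$ below $R$. Let $\omega_J(R)$ be minus its valuation, divided by the ramification index of $C_J\to X$ at that point.

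\begin{lemma}\label{wr}
We have $\omega_J\le(s+1)\max_{i\in J}\mu_i$ and
\[sq(2q-1)\lambda\le(\epsilon_1+\dots+\epsilon_s)\big((q-2)\lambda+(s-1)\delta\big)+\textstyle\int\omega_J.\]
\end{lemma}

\begin{proof}
Multiplying all $s+1$ functions by $h$ multiplies the Wronskian by $h^{s+1}$, which gives the first claim. The valuations of the Wronskians of $1$ and the $\tau_i$ add up to $(2g(C_J)-2)\sum\epsilon_a$. By \eqref{inf}, each $i\in J$ contributes $q(2q-1)(q+1)\pi_i^*P_\infty$ in addition to the valuations defining $\omega_J$. The different of a compositum is at most the sum of the differents, so $2g(C_J)-2\le(2g-2+s\delta)\deg(C_J/X)$. Now divide by $\deg(C_J/X)$.
\end{proof}

Let $G=\{\sigma\in\PGU(3,q)\mid f\sigma=f\}$. Call $i$ and $l$ equivalent if $\pi_l\in G\pi_i$. There are $k=d/|G|$ classes, all of the same size.

\begin{lemma}\label{pair}
If $i,l$ are inequivalent, then $\langle1,\tau_i,\tau_l\rangle$ has orders $0,1,2$. For three pairwise inequivalent indices, the corresponding system has no further order below $7$.
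\end{lemma}

\begin{proof}
Let $L=\K(C_{\{i,l\}})$, and write $u_i,v_i$ for the pullbacks of $u,v$. If there is no third order below $q$, then $1,\tau_i,\tau_l$ are dependent over $L^q$ by \cite{GV}. Hence $v_l=\gamma(v_i)$ for some $\gamma\in\mathrm{PGL}_2(L^q)$. Parametrize the tangent by $\Lambda_i(T)=(v_i^qT-u_i^q:T:1)$. The maps $F\Lambda_i$ and $F\Lambda_l\gamma$ have degree at most $d$ over $L^q$ and agree at $T=v_i$. As $v_i$ has degree $q>2d$ over $L^q$, they are equal. Lemma \ref{lift} then makes $i$ and $l$ equivalent.

If $2<\epsilon_2<q$, then $\epsilon_2$ is a power of $p$ by the $p$-adic criterion \cite{SV}, so $\epsilon_2\le q/2$. Where $b_i=b_l=0$ we have $\mu_i=\mu_l$, since otherwise the system has valuations $-1,0,1$ there. Therefore $2\max(\mu_i,\mu_l)\le\mu_i+\mu_l+b_i+b_l$. Lemma \ref{wr} gives $(q^2+2q-2)\lambda\le(q+14)\delta$, contrary to \eqref{basic}.

Now suppose that a triple has $\epsilon_3\le6$. Using $\int\omega_J\le4N(X)$, Lemma \ref{wr} and \eqref{basic} give
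\[2q^2+5q-(3+\epsilon_3)(q-2)\le4(q+1)d.\]
For odd $q$ this contradicts $d\le(q-3)/2$. For even $q$ the $p$-adic criterion gives $\epsilon_3\le4$, and it contradicts $d\le(q-2)/2$.
\end{proof}

\begin{theorem}\label{galois}
Every separable cover $\HH\to X$ over $\F_{q^2}$ of degree less than $\lfloor q/2\rfloor$ is Galois.
\end{theorem}

\begin{proof}
We may assume $d\ge3$. Suppose that $k\ge2$. We average $\omega_{\{i,l\}}$ over all inequivalent pairs. Above non-rational points it is at most zero.

Let $R$ lie above a rational point $Q$. Among the $k$ classes, let $a$ give unramified rational points $\pi_i(R)$, let $\nu$ give unramified non-rational points, and let $b$ give ramified points. These numbers depend only on $Q$.

If $a=0$, the average is at most $3b/k$. Suppose that $a>0$ and that $i,l$ are both of the second kind. Let $0,1,h$ be the valuations of $\langle1,\tau_i,\tau_l\rangle$. Adding an index of the first kind gives valuations $-1,0,1,h$, so $h\ge6$ by Lemma \ref{pair}. Hence $\omega_{\{i,l\}}(R)\le-4$, while all other pairs give at most $3$. In both cases the average is at most $3(a+b)/k+\chi(\nu)$, where
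\[\chi(\nu)=\Big(\frac{3\nu}{k}-\frac{7\nu(\nu-1)}{k(k-1)}\Big)^+.\]
Since $\sum_Qa/k\le(q^2-q+1)\lambda$ and $\sum_Qb/k\le2\delta$, Lemma \ref{wr} yields
\begin{equation}\label{last}
(q^2-2q+3)\lambda\le9\delta+\sum_Q\chi(\nu).
\end{equation}

Let $N_1$ be the number of rational $Q$ with $\nu=1$. For such $Q$ the exceptional $G$-orbit is stable under $\Phi$. It gives a rational point of $\HH/G$ below no rational point of $\HH$. Thus $N_1\le N(\HH/G)-(q^3+1)/|G|\le(q+1)^2(1-1/|G|)$. Together with \eqref{basic}, this gives
\[N_1\le\tfrac12(q+1)(q-2-2k)\lambda,\qquad N(X)\le\tfrac12(q-2)(3q+1)\lambda-q\delta.\]
We insert these bounds in \eqref{last}.
\begin{itemize}
\item If $k\le3$, then $\sum\chi\le\frac32N_1$, so $\frac14(q^2+7q+30)\lambda\le9\delta$.
\item If $k=4$, then $q\ge11$ and $\sum\chi\le\frac13N(X)+\frac5{12}N_1$, so $\frac1{24}(7q^2+17q+130)\lambda\le(9-\frac q3)\delta$.
\item If $k\ge5$, then $q\ge13$. Moreover $\chi\le\frac9{14}$, because $\chi(1)\le\frac35$ and $\frac{\nu(\nu-1)}{k(k-1)}\ge\frac{\nu^2}{2k^2}$ for $\nu\ge2$. So $\frac1{28}(q^2-11q+102)\lambda\le9(1-\frac q{14})\delta$.
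\end{itemize}
Each inequality is incompatible with $\lambda>2$ and $0\le\delta<q$.
\end{proof}

\section{The automorphism group of $\HH/G$}

Beyond degree $q/2$, the images of tangent lines no longer suffice, and we use the fibres of a function of minimal degree instead.

Fix $\varepsilon>0$. Consider a sequence with $q\to\infty$ of groups $G$ of order $d$ and automorphisms $\alpha$ of $X=\HH/G$, where
\begin{equation}\label{range}
(q-1)/2\le d\le(1-\varepsilon)q,\qquad d\ne q/2.
\end{equation}
We pass to subsequences freely. The automorphism $\alpha$ acts linearly on $\PP^r$. By Lemmas \ref{lift} and \ref{dim}, applied to $f$ and $\alpha f$, it is inherited as soon as it preserves the surface $S=F(\PP^2)$.

Let $\psi$ be a nonconstant function on $X$ of minimal degree $m$. The extension step in the next lemma is a classical property of plane curves, compare \cite{L}.

\begin{lemma}\label{pencil}
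The function $\psi\circ f$ extends to a $G$-invariant quotient of coprime forms of degree $j=o(q)$, and
\begin{equation}\label{mj}
j(q+1-j)\le md\le j(q+1).
\end{equation}
In particular, $m\ge(1+\varepsilon/2)j$ for large $q$. The same holds for any nonconstant function on $X$ of degree $m=o(q)$.
\end{lemma}

\begin{proof}
The largest Sylow subgroup of $G$ has order tending to infinity, and it is a $p$-group or is monomial. So $G$ has a subgroup $U$, with $|U|\to\infty$, which is a $p$-group or is diagonal. There is a nonconstant $U$-invariant function on $\PP^2$ of degree at most $\sqrt{2|U|}$. For a diagonal group this is the pigeonhole principle for monomials. For a $p$-group it follows from $\dim V^U\ge\dim V/|U|$, valid for every $\K U$-module $V$. Some elementary symmetric function of its $[G:U]$ conjugates is nonconstant, and it has degree at most $d\sqrt{2/|U|}$. Hence $m=o(q)$.

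Let $A$ be the line bundle of the pencil $\psi\circ f$, and put $h=\lfloor q/2\rfloor$. If $H^0(\HH,A^{-1}(q-2-h))\ne0$, then $\psi\circ f$ is a quotient of forms of degree $q-2-h\le h$. Otherwise Riemann--Roch gives $h^0(A(h))\le md+q+1<(h+1)(h+2)$. Then the map $H^0(\mathcal O(h))^2\to H^0(A(h))$ has a kernel, with the same conclusion in degree $h$.

So there is an extension of degree $j\le q/2$. It is unique, since $2j\le q$, and hence invariant. Its two forms have at most $j^2$ common zeros on $\HH$. This gives \eqref{mj}, and then $j=o(q)$.
\end{proof}

We denote the extension by $\psi$ as well. By L\"uroth's theorem, the algebraic closure of $\K(\psi)$ in $\K(\PP^2)$ is $\K(\psi_0)$, for a function $\psi_0$ of some degree $j_0$. By the minimality of $m$ we have $\K(\psi_0)^G=\K(\psi)$. So if $G_0$ is the subgroup fixing $\psi_0$, then $j=j_0[G:G_0]$.

Fix a general $t\in\K$. The plane curve $C_t:\psi=t$ is reduced, and $G$ permutes its components transitively with stabilizer $G_0$. The fibre $A_t\subset X$ consists of $m$ distinct points. They lie on the integral curve $\Delta=F(C_t)$, whose degree is at most $j$.

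A semi-invariant form of degree at most $d$ vanishing on $f^*A_t$ has $md>jd$ zeros on $C_t$, so it vanishes on $C_t$. Consequently $\Delta$ and $\varphi(A_t)$ have the same span. Likewise, for another general $t_0$, the space $W_a=H^0(X,D-aA_{t_0})$ consists of the forms in $W$ divisible by the $a$-th power of the equation of $C_{t_0}$.

Let $V_a$ be the restriction of $W_a$ to $A_t$, or equivalently to $\Delta$. Then $\dim V_a=\dim W_a-\dim W_{a+1}$, so Lemma \ref{dim} gives
\begin{equation}\label{lower}
\sum_{0\le a\le d/j}\dim V_a\ge(d+\rho)/2.
\end{equation}

Let $\tilde\Delta$ be the normalization of $C_t/G$. The system $W$ cuts out divisors of degree $j$ on it. The equation of $C_{t_0}$ has $j^2$ zeros on the normalization of $C_t$, located over the base points of the pencil. Let $jc_x$ of them lie above $x\in\tilde\Delta$, so that $\sum c_x=j$. Every element of $V_a$ vanishes on the divisor $Z_a$ below, and hence
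\begin{equation}\label{upper}
\dim V_a\le(j+1-\deg Z_a)^+,\qquad\text{where}\quad Z_a=\sum_x\lceil c_x\,aj/d\rceil\,x.
\end{equation}

The same construction for $\psi\circ\alpha$, followed by $\alpha$, gives a curve $\Delta'\subset\alpha(S)$ through $\varphi(A_t)$. The curves $\Delta$ sweep out $S$, so \emph{it suffices to prove that $\Delta=\Delta'$}.

\begin{lemma}\label{large}
If $j\to\infty$, then $\Delta=\Delta'$ for large $q$.
\end{lemma}

\begin{proof}
Let $n\le j$ be the dimension of the span of $\varphi(A_t)$. By \eqref{upper} we have $\dim V_a\le1+\min(n,j-aj^2/d)$. So \eqref{lower} gives
\[\frac d2\le\frac d2\Big(1-\Big(1-\frac nj\Big)^2\Big)+O\Big(\frac dj+j\Big),\]
and thus $n=(1+o(1))j$. By \eqref{mj}, the extension of $\psi\circ\alpha$ also has degree $(1+o(1))j$. Hence $\Delta$ and $\Delta'$ span the same $\PP^n$ and have degrees $(1+o(1))n$. If they were distinct, Lemma \ref{cast} would give $m\le(1+o(1))j$, contrary to Lemma \ref{pencil}.
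\end{proof}

From now on $j$ is bounded. We may take $j$, $j_0$, $m$ and the nonzero numbers $c_x$ to be constant. Two algebraically independent invariants of bounded degree would bound $d$, by B\'ezout's theorem. So $\K(\psi\circ\alpha)=\K(\psi)$, and $\Delta'=\alpha(F(C_{t'}))$ for some $t'$. Thus $\Delta'$ has the same $j$ and the same numbers $c_x$ as $\Delta$. The spaces $V_a$ depend only on $X$ and the pencil, so they are also the same.

If $j=1$, both curves are the line spanned by $\varphi(A_t)$. We therefore assume $j\ge2$.

\begin{lemma}\label{cases}
Suppose that $G$ is not conjugate to $G_\pm$. For large $q$ we have $\tilde\Delta\cong\PP^1$, and one of the following holds:
\begin{enumerate}
\item[(a)] exactly one $c_x$ is nonzero, and $\rho\ge d/j-1$;
\item[(b)] exactly one $c_x$ is nonzero, $j\ge3$ and $m\ge j+2$;
\item[(c)] exactly two $c_x$ are nonzero, $j\ge3$ and $m\ge j+2$.
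\end{enumerate}
\end{lemma}

\begin{proof}
The group $G_0$ acts faithfully on the normalization $Y$ of a component of $C_t$, with quotient $\tilde\Delta$. It preserves the nonempty set $\Omega$ of at most $j^2$ points over the base points. The genus of $Y$ is bounded, while $|G_0|\to\infty$. Automorphism groups are bounded for curves of fixed genus at least two, for genus one with a marked point, and for $\PP^1$ with three marked points. Hence $Y\cong\PP^1$ and $|\Omega|\le2$.

If $j_0=1$, then $G_0$ fixes every line through one point, so (a) holds. Let $j_0\ge2$. If $|\Omega|=2$ and $G_0$ interchanges the two points, at least half of its elements are involutions. If $|\Omega|=1$ and $G_0$ is not a $p$-group, at least half of its elements are nontrivial and have a fixed point outside $\Omega$, for every general $t$. In both situations these elements fix a line pointwise, and (a) holds.

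It remains to treat $|\Omega|=1$ with $G_0$ a $p$-group, and $|\Omega|=2$ with $G_0$ cyclic of order prime to $p$ and fixing both points. Put $e=|G_0|$. In the first case $e\mid q$.

In the second case we claim that $e\mid q\pm1$. Diagonalize $G_0$. The equation of the component is a semi-invariant of bounded degree and $e\to\infty$, so its exponent vectors are collinear. Being irreducible, it is a binomial whose exponent difference is primitive. So $G_0$ has a bounded primitive weight vector $w\in\mathbb Z^3/\mathbb Z(1,1,1)$. The eigenvalues of a unitary matrix are permuted by $\xi\mapsto\xi^{-q}$. Hence $-qw\equiv w'\pmod e$ for a permutation $w'$ of $w$. Since $e$ is large, $w'=\pm w$, and the claim follows.

By \eqref{mj} we have $me=j_0q+O(1)$. As $e$ divides $q-1$, $q$ or $q+1$, this implies $j_0\mid m$. Since $j_0\mid j$ and $m>j$, we get $m\ge j+2$.

Finally, suppose that $j=2$. Then $G=G_0$, and \eqref{range} forces $d=(q\pm1)/2$ and $w=(1,-1,0)$ up to order. An invariant Hermitian equation can be rescaled to the one defining $G_\pm$, which was excluded.
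\end{proof}

\begin{lemma}\label{small}
In each case of Lemma \ref{cases}, we have $\Delta=\Delta'$ for large $q$.
\end{lemma}

\begin{proof}
Put $\kappa(y)=j-\sum_x\lceil c_xy\rceil$ for $0<y<1$. This is a fixed step function, and $\kappa\ge-1$. Call a value $k\ge0$ \emph{attained} if $\kappa(aj/d)=k$ and $\dim V_a=k+1$ for some $a$. Then $V_a$ has base divisor $Z_a$ on $\tilde\Delta\cong\PP^1$, and its moving part is complete of degree $k$.

Let $\theta$ be the total length of the intervals on which $\kappa$ takes nonnegative values that are not attained. Comparing \eqref{lower} with \eqref{upper} gives
\[\theta\le\int_0^1(\kappa(y)+1)\,dy-\frac j2-\frac{j\rho}{2d}+o(1).\]
Moreover $\int_0^1\lceil cy\rceil\,dy\ge(c+1)/2$ for $c>0$, with equality exactly when $c$ is an integer.
\begin{itemize}
\item In case (a) we get $\theta=o(1)$, so $0$ and $1$ are attained.
\item In case (b) we get $\theta\le\frac12+o(1)$, so at least $\lceil j/2\rceil\ge2$ of the values $0,\dots,j-1$ are attained.
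\item In case (c) both $c_x$ are integers and $\theta=o(1)$, so $0$ and $j-2$ are attained.
\end{itemize}
In every case we have attained values $k'<k$, coming from indices $a'>a$, such that $k=1$ or $m\ge k+3$. In case (c) we take $k=j-2$.

The system $V_a$ embeds $\tilde\Delta$ and $\tilde\Delta'$ as rational normal curves in $\PP^k$ through the same $m$ distinct points. These curves coincide, since $k+3$ points determine a rational normal curve. We may therefore identify $\tilde\Delta$ with $\tilde\Delta'$, compatibly with $A_t$ and with the ratios of elements of $V_a$. Computing the base divisor of $V_{a'}$ relative to $V_a$ on both curves, we find
\[Z_{a'}-Z_a=Z'_{a'}-Z'_a\ne0.\]
So $Z_a$ and $Z'_a$ have a common point. In cases (a) and (b) they are therefore equal. In case (c) both have degree two, so $\max(Z_a,Z'_a)$ has degree at most three.

Fix a general $w_0\in V_a$, and let $E$ be the moving part of its divisor. For $w\in V_0$, the ratio $w/w_0$ defines one function on $\tilde\Delta$ and one on $\tilde\Delta'$. Their difference vanishes at the $m$ points of $A_t$. Its poles are bounded by $E+\max(Z_a,Z'_a)$. This divisor has degree $j$ in cases (a) and (b), and at most $j+1$ in case (c), so always less than $m$. The two functions are thus equal for every $w$, which means that $\Delta=\Delta'$.
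\end{proof}

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a $q_0$ with the following property. Let $q\ge q_0$, and let $G\le\PGU(3,q)$ have order at most $(1-\varepsilon)q$. Then
\[\aut(\HH/G)=N(G)/G,\]
unless $q\equiv3\pmod4$ and $G$ is conjugate to $G_+$ or $G_-$. In these two cases $\aut(\HH/G)$ has order $8(q+1)$ and contains $N(G)/G$ with index two.
\end{theorem}

\begin{proof}
Suppose that there are counterexamples with $q\to\infty$ and $G$ not conjugate to $G_\pm$. They satisfy \eqref{range} by Theorem \ref{unique}. Along a subsequence $j$ tends to infinity or is constant, and Lemmas \ref{large} and \ref{small} give a contradiction.

Now let $G=G_\pm$, with the notation of Section \ref{ex}. The diagonal automorphisms of $\HH$ and the map $(x,y)\mapsto(y,x)$ give $4(q+1)$ inherited automorphisms. The function $z$ has degree four on $\HH/G$, and $\K(z)$ is algebraically closed in $\K(\PP^2)$. By Lemma \ref{pencil} and B\'ezout's theorem, as above, every automorphism preserves $\K(z)$ when $q$ is large.

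Such an automorphism respects the partition of the branch points of $z$ by inertia groups. It therefore preserves or interchanges the sets $\{2z^l=1\}$ and $\{2z^l=-1\}$. So it preserves $\K(z^l)$ and acts as $z\mapsto cz^{\pm1}$, with at most $2l=q+1$ choices of $c$ for each sign. Each of these maps has at most four lifts.

If $l$ is odd, exactly one of $0$ and $\infty$ is a branch point, so the negative sign does not occur and all automorphisms are inherited. If $l$ is even, there are at most $8(q+1)$ automorphisms, and by Section \ref{ex} not all are inherited. The theorem follows.
\end{proof}

\end{document}
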